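\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,enumitem}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),noitemsep,topsep=.3ex}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
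\newcommand{\Q}{\mathcal Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ord}{\mathfrak O}
\newcommand{\ee}{\mathbf e}
\newcommand{\bA}{\mathbf A}
\newcommand{\tG}{\widetilde\Gamma}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[The Wedderburn decomposition for compact $p$-adic Lie groups]{On the Wedderburn decomposition of the total ring of quotients of the Iwasawa algebra of a compact $p$-adic Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16H10, 16S34, 11R23, 19A31}
\keywords{Wedderburn decomposition, Iwasawa algebra, induction theorem}

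\begin{document}

\begin{abstract}
Let $p$ be any prime, $F/\QQ_p$ a finite extension, and $\G$ any compact $p$-adic Lie group. We compute the Wedderburn decomposition of the total ring of quotients of $\OO_F\llb\G\rrb$. The matrix sizes are given by a formula in the characters of the finite subgroups of $\G$ and the action of their normalisers on residue fields. The skew fields come from twisted Iwasawa algebras. This extends a theorem of Forr\'as on groups $H\rtimes\ZZ_p$.
\end{abstract}

\maketitle

\section*{Introduction}
Fix a prime $p$, a finite extension $F/\QQ_p$ with valuation ring $\OO$, and a compact $p$-adic Lie group $\G$. The Iwasawa algebra $\Lambda(\G)=\OO\llb\G\rrb$ has a semisimple artinian total ring of quotients $\Q^F(\G)$. We compute its Wedderburn decomposition, with no hypothesis on $p$, $F$ or $\G$.

Let $H$ be the largest finite normal subgroup of $\G$. For irreducible characters $\chi,\chi'$ of $\G$ with open kernel, write $\chi\sim_F\chi'$ if their restrictions to $H$ have irreducible constituents which are Galois conjugate over $F$. We shall compare the two decompositions
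\[F[H]\simeq\bigoplus_{\eta\in\Irr(H)/\sim_F}M_{n_\eta}(D_\eta),\qquad
\Q^F(\G)\simeq\bigoplus_{\chi\in\Irr(\G)/\sim_F}M_{n_\chi}(D_\chi).\]
The Schur indices of the skew fields are denoted by $s_\eta$ and $s_\chi$; the latter may be infinite. Given $\chi$, choose an irreducible constituent $\eta\mid\res^\G_H\chi$. Let $v_\chi$ be the number of $\G$-conjugates of the $\eta$-component of $F[H]$, and let $F_\chi\subseteq F(\eta)$ be generated over $F$ by the values of $\chi$ on $H$.

Most earlier work concerns $\G=H\rtimes\ZZ_p$ with $p$ odd. Ritter and Weiss \cite{RW} found the central idempotents, Lau \cite{Lau} treated pro-$p$ groups, and Nickel \cite{Nic} described the centres and proved divisibilities for $n_\chi$ and $s_\chi$. Our starting point is the theorem of Forr\'as \cite{For1}: if $F(\eta)/F_\chi$ is totally ramified, then
\[n_\chi=n_\eta v_\chi,\qquad s_\chi=s_\eta(F(\eta):F_\chi),\qquad D_\chi\simeq\Quot\big(\OO_{D_\eta}[[X;\tau,\tau-\id]]\big)\]
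for a certain automorphism $\tau$ of $D_\eta$. The preprints \cite{For2} and \cite{For3} address arbitrary ramification and the groups $H\rtimes\ZZ_p^d$, respectively. For general $\G$, Ardakov \cite{Ard} determined the minimal primes of the Iwasawa algebra modulo $p$, and Woods \cite{Woo} studied the corresponding quotients by means of twisted Iwasawa algebras.

In general, all finite subgroups of $\G$ contribute to the answer. Let $U\supseteq H$ be one, and let $\psi\in\Irr(U)$ contain $\eta$ on restriction to $H$. If $W_\psi$ and $W_\eta$ are the corresponding simple modules over $F[U]$ and $F[H]$, put
\[r_\psi=\frac{\dim_FW_\psi}{\dim_FW_\eta}=\frac{s_\psi\,\psi(1)\,(F(\psi):F)}{s_\eta\,\eta(1)\,(F(\eta):F)}.\]
The elements of $N_\G(U)$ which fix the $\psi$-component of $F[U]$ act on its centre $F(\psi)$. For odd $p$, let $f_\psi$ be the $p$-part of the inertia degree of $F(\psi)$ over the fixed field of this action. Definition~\ref{def:f} gives $f_\psi$ for all $p$. Finally, let $m_\chi$ be the least common denominator of the fractions
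\[\frac{r_\psi}{f_\psi\cdot(U:H)},\]
where $(U,\psi)$ runs through all such pairs.

\begin{theorem*}
Let $\G$ be a compact $p$-adic Lie group, let $\chi\in\Irr(\G)$, and let $\eta\mid\res^\G_H\chi$ be irreducible. Then
\begin{enumerate}
\item $n_\chi=n_\eta v_\chi m_\chi$;
\item $s_\chi=\sup_{\chi'\sim_F\chi}\chi'(1)/(n_\eta v_\chi m_\chi)$, and this is finite if and only if $\G$ is virtually abelian;
\item $M_{m_\chi}(D_\chi)\simeq\Quot(\Ord_\eta)$;
\item if $\G/H$ is torsion-free, then $m_\chi=f_\eta$ and $\Ord_\eta\simeq M_{f_\eta}(\mathfrak o)$, where $\mathfrak o$ is a noetherian local domain of finite global dimension with $\Quot(\mathfrak o)\simeq D_\chi$.
\end{enumerate}
\end{theorem*}

Here $\Ord_\eta$ is a twisted Iwasawa algebra, with coefficients in $\OO_{D_\eta}$, of the stabiliser in $\G/H$ of the $\eta$-component; it is written down in \eqref{eq:O}. In the situation of \cite{For1} it is the skew power series ring above and $m_\chi=1$, so that theorem is recovered (Corollary~\ref{cor:dim1}). The factor $f_\eta$ is missing from \cite[Theorem~1.1]{For2}, and the twisting cocycle is missing from \cite{For3}. Examples~\ref{ex:unram} and~\ref{ex:heis} show that both are needed.

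The difficult part is the value of $n_\chi$ when $\G/H$ has $p$-torsion. It follows from an induction theorem (Theorem~\ref{thm:ind}): \emph{the group $K_0(\Q^F(\G))$ is generated by induction from finite subgroups and from subgroups $U\rtimes\ZZ_p$ with $U$ finite.} So the groups studied in \cite{For1} control the general case. The model is Moody's theorem \cite{Moo} for group algebras of polycyclic-by-finite groups, in which finite subgroups suffice. Here they do not, and the numbers $f_\psi$ account for the difference.

To prove the induction theorem, we resolve every finitely generated $\Lambda(\G)$-module by finitely many summands of finitely generated modules induced from finite subgroups. Permutation resolutions were constructed by Symonds \cite{Sym} for the trivial module of a profinite group, and by Balmer and Gallauer \cite{BG} for modular representations of finite groups. Our proof borrows Iyama's rejective chains \cite{Iya1,Iya2}, Serre's tensor induction \cite{Ser2}, and the ideas behind Green's indecomposability theorem and correspondence.

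Section~\ref{sec:prelim} recalls known results, and Section~\ref{sec:twisted} constructs the rings $\Ord_\eta$. Section~\ref{sec:wed} reduces the Theorem to the formula for $n_\chi$, settles the torsion-free case, and gives examples. Sections~\ref{sec:lattices} and~\ref{sec:res} construct the resolutions. The proof is completed in Section~\ref{sec:general}.

\subsection*{Notation and conventions}
The prime $p$ may be $2$. By $\Quot$ we mean the classical ring of quotients, in which all regular elements are inverted; for $\G=H\rtimes\ZZ_p$ this gives the ring of \cite{For1}. We abbreviate $\Q^F$ to $\Q$. For a skew field $D$ of finite dimension over $F$, the maximal order is $\OO_D$ and the (finite) residue field is $\overline D$. Subgroups are closed, and $V<U$ means that $V$ is a proper subgroup. Maps of profinite modules are continuous, $\Ind$ is completed induction, and unadorned tensor products are over $\OO$.

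\section{Algebraic preliminaries}\label{sec:prelim}
We refer to \cite{DDMS,AB} for the following facts. The ring $\Lambda(\G)$ is noetherian. The group $\G$ has an open normal uniform subgroup $N$, and $\Lambda(N)$ is a local domain of finite global dimension. We have $\Q(\G)=\bigoplus_{g\in\G/N}\Q(N)g$, which is semisimple by Maschke's theorem. For $\G'\le\G$, the ring $\Lambda(\G)$ is a product of copies of $\Lambda(\G')$ as a module on either side, so $\Q(\G')\subseteq\Q(\G)$. Finitely generated $\Lambda(\G)$-modules have profinite endomorphism rings, and therefore satisfy the Krull--Schmidt theorem.

The finite $p$-subgroups of $\G$ form finitely many conjugacy classes, by \cite[Theorem~4.23]{DDMS} applied to a Sylow subgroup. By Dietzmann's lemma, no open subgroup of $\G/H$ has a nontrivial finite normal subgroup.

Choose $p^a$ larger than the order of every finite subgroup of $\G$. Recall that $N$ carries a canonical addition, that of its Lie algebra. Replacing $N$ by $N^{p^n}$ for large $n$, we may assume by the Campbell--Hausdorff formula that
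\begin{equation}\label{eq:deep}
xy\equiv x+y\pmod{N^{p^a}}\qquad\text{for all }x,y\in N.
\end{equation}

For a finite group $U$ and $\psi\in\Irr(U)$, let $\epsilon(\psi)\in F[U]$ be the associated primitive central idempotent. If $p$ is odd, then $s_\psi\mid p-1$ by Witt's theorem \cite[Satz~10]{Wit}. We also need the following result of Ardakov.

\begin{theorem}[{\cite[5.7]{Ard}; see also \cite[\S1.2]{Woo}}]\label{thm:ard}
Let $E$ be a compact $p$-adic Lie group with largest finite normal subgroup $\Delta$. Every $E$-stable maximal ideal of $\FF_p[\Delta]$ generates a prime ideal of $\FF_p\llb E\rrb$.
\end{theorem}

\begin{lemma}\label{lem:crossed}
Let $R$ be a profinite ring. Suppose that its quotient by some ideal inside the radical is a crossed product $k*P$ of a finite field $k$ of characteristic $p$ with a finite $p$-group $P$. Let $f$ be the order of the image of $P$ in $\Aut(k)$. Then $R$ is an $f\times f$ matrix ring over a local ring, and its simple module is $k$.
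\end{lemma}
\begin{proof}
As $H^2(P,k^\times)=0$, the crossed product is a skew group ring. The augmentation ideal of $\ker(P\to\Aut(k))$ generates a nilpotent ideal, with quotient $\End_{k^P}(k)\simeq M_f(k^P)$. Matrix units lift to $R$.
\end{proof}

\section{Twisted Iwasawa algebras}\label{sec:twisted}
In this section $L$ is a compact $p$-adic Lie group, $U$ is a finite normal subgroup, and $\psi\in\Irr(U)$ is such that $L$ fixes $\epsilon(\psi)$. Put $\Gamma=L/U$. Let $N$ be an open normal uniform subgroup of $L$. It centralises $U$, and we also view it as a subgroup of $\Gamma$.

\subsection{Construction}
As in \cite{Lau,Nic,For1}, we cut down by an indecomposable idempotent $\ee\in F[U]\epsilon(\psi)$. Put $D=\ee F[U]\ee\simeq D_\psi$, and let $\nu:D^\times\twoheadrightarrow\ZZ$ be the valuation. For $g\in L$, the idempotents $\ee$ and $g\ee g^{-1}$ are conjugate in $F[U]$, so there is $b\in F[U]^\times$ such that $bg$ commutes with $\ee$. Thus $\ee F[U]g\ee=D\cdot\ee bg$, and the nonzero elements of these spaces form a group $\tG$ with an exact sequence
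\[1\to D^\times\to\tG\to\Gamma\to1.\]
It contains $N\simeq\ee N$ as a normal subgroup centralising $D$. The quotient $\tG/\OO_D^\times N$ is a central extension of a finite group by $\ZZ$. By the transfer, $\nu$ extends uniquely to a homomorphism $\nu:\tG\to\QQ$ vanishing on $N$. This extension has cyclic image, does not depend on $N$, and is compatible with shrinking $L$. Let $\tG^0$ be its kernel, which is a compact group, and let $\Gamma^0\supseteq N$ be the image of $\tG^0$ in $\Gamma$.

For each $\gamma\in\Gamma/N$ choose a lift $u_\gamma\in\tG$ with $0\le\nu(u_\gamma)<1$, and put
\begin{equation}\label{eq:O}
\Ord(L,\psi)=\bigoplus_{\gamma\in\Gamma/N}\big(\OO_D\otimes\Lambda(N)\big)u_\gamma\ \subseteq\ \ee\,\Lambda(L)[1/p]\,\ee.
\end{equation}
This is the closed span of the elements $u\in\tG$ with $\nu(u)\ge0$. Hence $\Ord=\Ord(L,\psi)$ is a noetherian profinite ring. Inverting the nonzero elements of $\Lambda(N)$ shows that $\Quot(\Ord)=\ee\Q(L)\ee$.

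Let $\Pi\in\tG$ have minimal positive valuation. Then $\Pi\Ord=\Ord\Pi$, some power of this ideal is $p\Ord$, and
\begin{equation}\label{eq:modPi}
\Ord/\Pi\Ord=\bigoplus_{\gamma\in\Gamma^0/N}\overline D\llb N\rrb u_\gamma.
\end{equation}
Let $f(L,\psi)$ be the order of the group of automorphisms of $\overline D$ induced by conjugation with elements of $\tG^0$. Since $\overline D$ is commutative, this action factors through $\Gamma^0$.

\subsection{The case of a pro-\texorpdfstring{$p$}{p} quotient}
\begin{proposition}\label{prop:prop}
If $\Gamma$ is a pro-$p$ group, then $\Ord\simeq M_{f(L,\psi)}(\mathfrak o)$ for a noetherian local ring $\mathfrak o$. If $\Gamma$ is torsion-free, then $\mathfrak o$ is a domain of finite global dimension.
\end{proposition}
\begin{proof}
The first claim follows from \eqref{eq:modPi} and Lemma~\ref{lem:crossed}, applied to the ideal generated by $\Pi$ and $N-1$.

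Let $\Gamma$ be torsion-free, hence pro-$p$. The extension $\tG^0/(1+\operatorname{rad}\OO_D)$ of $\Gamma^0$ by $\overline D^\times$ splits. So $\Ord/\Pi\Ord$ is free over a subring $\FF_p\llb\Gamma^0\rrb$, and its simple module $\overline D$ is induced from $\FF_p$. A torsion-free compact $p$-adic Lie group has finite cohomological dimension \cite{Ser1}. Thus $\overline D$ has finite projective dimension over $\Ord/\Pi\Ord$, and hence over $\Ord$. The global dimension of a noetherian profinite $\OO$-algebra is the supremum of the projective dimensions of its simple modules \cite[\S3]{Bru}, so it is finite for $\Ord$ and $\mathfrak o$.

Every finitely generated $\mathfrak o$-module now has a finite free resolution. Therefore $K_0$ of the semisimple ring $\Quot(\mathfrak o)$ is generated by the free module of rank one, which means that $\Quot(\mathfrak o)$ is a skew field.
\end{proof}

\begin{proposition}\label{prop:odd}
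Let $p$ be odd and $\Gamma$ pro-$p$. Then $\nu(\tG)=\ZZ$, and $f(L,\psi)$ is the inertia degree of $F(\psi)/F(\psi)^L$.
\end{proposition}
\begin{proof}
Put $K=F(\psi)$ and $s=s_\psi$. An element of $\Gamma$ lifts to some $g\in L$ generating a pro-$p$ group. We show that $u=\ee bg$ has integral valuation.

The automorphism of $K$ induced by $g$ has $p$-power order, and it has a lift of infinite order to the maximal unramified pro-$p$ extension of $K$. So there is a finite unramified $p$-extension $K'/K$ on which this lift $\tau'$ has order $p^n$, with $n$ so large that $g^{p^n}\in N$. Write $K'=K(\zeta)$ for a root of unity $\zeta$, and $u^{p^n}=\delta g^{p^n}$ with $\delta\in D^\times$. As $p\nmid s$, the algebra $D'=D\otimes_KK'$ is a skew field with the same value group as $D$.

Let a cyclic group $\langle c\rangle$ of order $p^n$ act on $U\times\langle\zeta\rangle$ by $(g,\tau')$. It acts faithfully on $K'$. Hence $(F[U]\epsilon(\psi)\otimes_KK')\rtimes\langle c\rangle$ is a simple component of the group algebra of the finite group $(U\times\langle\zeta\rangle)\rtimes\langle c\rangle$. Its corner at $\ee$ is
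\[\bigoplus_{i=0}^{p^n-1}D'w^i,\qquad w=\ee bc,\quad w^{p^n}=\delta.\]
This algebra has degree $sp^n$, so its Schur index divides $s$ by Witt's theorem. Its simple module therefore has dimension at most $s^2p^n$ over the centre, which is the dimension of $D'$. So the simple module is $D'y$ for some $y$.

Write $wy=xy$ with $x\in D'^\times$. Then $(x^{-1}w)^{p^n}\in D'$ fixes $y$, and so equals $1$. This gives $p^n\nu(u)=\nu(\delta)=p^n\nu(x)$, whence $\nu(u)\in\ZZ$.

It follows that $\Gamma^0=\Gamma$. The image of $\Gamma$ in $\Aut(\overline D)$ is a $p$-group, while $(\overline D:\overline K)=s$ is prime to $p$. So this image embeds into $\Aut(\overline K)$, which proves the last claim.
\end{proof}

\section{The Wedderburn decomposition}\label{sec:wed}
\subsection{The simple components}
Let $\chi\in\Irr(\G)$ and $\eta\mid\res^\G_H\chi$. Let $\G_{[\eta]}$ be the stabiliser of $\epsilon(\eta)$, which has index $v_\chi$, and let $\epsilon_\chi$ be the sum of the conjugates of $\epsilon(\eta)$. By Clifford's theorem, $F_\chi$ is the fixed field of $\G_{[\eta]}$ in $F(\eta)$, and the $\epsilon_\chi$ for $\chi\in\Irr(\G)/\sim_F$ are orthogonal central idempotents with sum $1$. Put $\Ord_\eta=\Ord(\G_{[\eta]},\eta)$.

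\begin{proposition}\label{prop:components}
The ring $\Q(\G)\epsilon_\chi\simeq M_{n_\eta v_\chi}(\Quot(\Ord_\eta))$ is simple. Its degree over its centre is $\sup_{\chi'\sim_F\chi}\chi'(1)$, which is finite if and only if $\G$ is virtually abelian.
\end{proposition}
\begin{proof}
The idempotent $\epsilon_\chi$ is a sum of $n_\eta v_\chi$ orthogonal conjugates of $\ee$, and $\ee F[H]g\ee=0$ for $g\notin\G_{[\eta]}$. This gives the isomorphism.

The group $E=\tG^0/(1+\operatorname{rad}\OO_D)$ is an extension of an open subgroup of $\G/H$ by $\overline D^\times$. So $\overline D^\times$ is its largest finite normal subgroup. By \eqref{eq:modPi}, the ring $\Ord_\eta/\Pi\Ord_\eta$ is the quotient of $\FF_p\llb E\rrb$ by the ideal generated by $\ker(\FF_p[\overline D^\times]\to\overline D)$. It is prime by Theorem~\ref{thm:ard}. Suppose that $x,y$ are nonzero elements of different simple components of $\Quot(\Ord_\eta)$. After clearing denominators and dividing by powers of $\Pi$, they lie in $\Ord_\eta\setminus\Pi\Ord_\eta$. Then $x\Ord_\eta y=0$ is a contradiction.

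The prime ring $R=\Lambda(\G)[1/p]\epsilon_\chi$ embeds into $\prod_{\chi'\sim_F\chi}M_{\chi'(1)}(F^{\mathrm c})$, where $F^{\mathrm c}$ is an algebraic closure, and its image spans each factor. By the Amitsur--Levitzki theorem, $R$ satisfies the standard identity of degree $2n$ exactly when all $\chi'(1)\le n$. By Posner's theorem, it does so exactly when $\Quot(R)$ has degree at most $n$; see \cite[Chapter~13]{MR}. In that case $F[N]\subseteq R$ satisfies a polynomial identity, so $N$ is virtually abelian by the Isaacs--Passman theorem \cite[Chapter~5]{Pas}. Conversely, if $\G$ is virtually abelian, then $\Q(\G)$ embeds into a matrix ring over a field.
\end{proof}

We may therefore write
\begin{equation}\label{eq:t}
\Quot(\Ord_\eta)\simeq M_{t_\chi}(D_\chi),\qquad n_\chi=n_\eta v_\chi t_\chi.
\end{equation}
The integer $t_\chi$ is the length of the module $\Q(\G)\ee=\Q(\G)\otimes_{F[H]}W_\eta$.

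\subsection{The sizes of the matrix rings}
\begin{definition}\label{def:f}
Let $U\le\G$ be finite and $\psi\in\Irr(U)$. Let $L/U$ be a Sylow pro-$p$ subgroup of the stabiliser of $\epsilon(\psi)$ in $N_\G(U)/U$. We put $f_\psi=f(L,\psi)$.
\end{definition}
Since Sylow subgroups are conjugate, $f_\psi$ is well defined, and $f(L',\psi)\mid f_\psi$ for every pro-$p$ subgroup $L'/U$ of the stabiliser. For odd $p$, this is the number from the Introduction, by Proposition~\ref{prop:odd}.

\begin{theorem}\label{thm:size}
For every $\chi\in\Irr(\G)$ we have $t_\chi=m_\chi$.
\end{theorem}

Together with Proposition~\ref{prop:components} and \eqref{eq:t}, this gives parts (i)--(iii) of the main theorem. It will be proved in Section~\ref{sec:general}. If $\G/H$ is torsion-free, then $(H,\eta)$ is the only pair in the definition of $m_\chi$, so $m_\chi=f_\eta$. In this case Proposition~\ref{prop:prop} already proves Theorem~\ref{thm:size}, as well as part (iv). The one-dimensional case takes the following form.

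\begin{corollary}\label{cor:dim1}
Let $p$ be odd and $\G=H\rtimes\ZZ_p$. Let $F(\eta)/F_\chi$ have ramification index $e$ and inertia degree $f$. Then
\[n_\chi=n_\eta v_\chi f,\qquad s_\chi=s_\eta e,\qquad D_\chi\simeq\Quot\big(\OO_{D'}[[X;\tau',\tau'-\id]]\big).\]
Here $D'$ is a skew field of index $s_\eta$ whose centre is cyclic and totally ramified of degree $e$ over $F_\chi$, and $\tau'$ has order $e$ and extends a generator of the Galois group. If $f=1$, one can take $D'=D_\eta$, with $\tau'$ acting on $F(\eta)$ as a given generator of $\G_{[\eta]}/H$.
\end{corollary}
\begin{proof}
The first two formulae follow from $t_\chi=f$ and $\chi(1)=\eta(1)v_\chi ef$; the latter holds because $\G/H$ is procyclic.

Put $K=F(\eta)$. As $ef$ is prime to $s_\eta$, we have $D_\eta=D_0\otimes_{F_\chi}K$ for a skew field $D_0$ with centre $F_\chi$. By Skolem--Noether, a generator of $\G_{[\eta]}/H$ has a lift $u\in\tG$ centralising $D_0$. Then $u^{p^n}\in K^\times N$ for large $n$, so Proposition~\ref{prop:odd} gives $\nu(u)\in s_\eta\ZZ=\nu(K^\times)$. Rescale $u$ by $K^\times$ to lie in $\tG^0$, and replace it by its pro-$p$ component. Let $\tau$ be the automorphism of $K$ which it induces, and put $1+T=u^{ef}$. Reduction modulo $\Pi$ shows that $\Ord_\eta=\bigoplus_{i<ef}\OO_{D_\eta}[[T]]u^i$. Hence
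\[\Quot(\Ord_\eta)=D_0\otimes_{F_\chi}(K\mathfrak F/\mathfrak F,\tau,1+T),\qquad\mathfrak F=\Frac(\OO_{F_\chi}[[T]]).\]
If $f=1$, then $\Ord_\eta$ is the required skew power series ring in $X=u-1$.

In general, let $\theta$ be the character of $F_\chi^\times$ attached to $(K,\tau)$ by class field theory. Let $\theta'$ agree with $\theta$ on units and be trivial on a uniformiser. It corresponds to a pair $(K',\tau')$ with $K'/F_\chi$ totally ramified of degree $e$. The character $\theta/\theta'$ is unramified, and the unit $1+T$ is a norm from $\OO_{K''}[[T]]$ for every unramified $K''/F_\chi$. So replacing $(K,\tau)$ by $(K',\tau')$ preserves the Brauer class of the displayed algebra. The new algebra has degree $s_\eta e=s_\chi$, so it is $D_\chi$. Take $D'=D_0\otimes_{F_\chi}K'$.
\end{proof}

\subsection{Examples}
In all four examples $F=\QQ_p$.

\begin{example}\label{ex:unram}
Let $p=3$ and $\G=C_7\rtimes\ZZ_3$, where a generator $\gamma$ acts by squaring, and let $\eta$ be faithful. Then $n_\eta=v_\chi=1$, and $F(\eta)/F_\chi$ is unramified of degree $3$. So $n_\chi=3$ and $s_\chi=1$. This can be checked directly: the component is a cyclic algebra of degree $3$ with parameter $\gamma^3=1+T$, which is a norm from $\OO_{F(\eta)}[[T]]$. The formula of \cite[Theorem~1.1]{For2} would give $n_\chi=1$. Note that the $\chi$-part of any module induced from a finite subgroup has length divisible by $3$.
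\end{example}

\begin{example}\label{ex:heis}
Let $H=\langle x_1,x_2\rangle$ be nonabelian of order $p^3$, and let $\G=H\rtimes\ZZ_p^2$, where the generator $\gamma_i$ acts by conjugation with $x_i$. For faithful $\eta$ we have $D_\eta=F_\chi=\QQ_p(\mu_p)$. The elements $x_i^{-1}\gamma_i$ centralise $H$, and their commutator generates the centre of $H$. They give two generators of $\Ord_\eta$ which commute up to a primitive $p$th root of unity, and $s_\chi=p$. Here $\eta$ occurs in $\res^\G_H\chi$ with multiplicity $p$, whereas \cite[\S2]{For3} asserts multiplicity one.
\end{example}

\begin{example}
Let $p=2$, and let $H$ be the group of signed $2\times2$ permutation matrices, with its natural character $\eta$. Let a generator $\gamma$ of $\ZZ_2$ act by conjugation with $b=\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$. Then $b^2=2h$ with $h\in H$, and $1+T=h^{-1}\gamma^2$ is central in $H\rtimes\ZZ_2$. With $Y=2\ee b^{-1}\gamma$ we find
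\[\Ord_\eta=\ZZ_2[[T]][Y]\big/\big(Y^2-2(1+T)\big),\qquad\nu(Y)=\tfrac12.\]
This is a complete regular local ring in which $2$ lies in the square of the maximal ideal. A complete regular local ring with residue field $\FF_2$ is determined by its field of fractions, since it is generated by the elements which are $n$th powers for all odd $n$. So $D_\chi\not\simeq\Frac(\ZZ_2[[X]])$, although $D_\eta=\QQ_2$. Thus Proposition~\ref{prop:odd} and Corollary~\ref{cor:dim1} fail for $p=2$.
\end{example}

\begin{example}
Let $\G=\SL_2(\ZZ_2)$, so that $H=\{\pm1\}$. Traces show that torsion elements have order $1,2,3,4$ or $6$, and $Q_8$ is not a subgroup because Hamilton's quaternions do not split over $\QQ_2$. The finite subgroups $U\supseteq H$ are therefore $C_2$, $C_4$, $C_6$ and the dicyclic group of order $12$. The last one occurs because the quaternion algebra $(-1,-3)$ splits over $\QQ_2$.

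For trivial $\eta$ we have $f_\psi\mid r_\psi$, and the trivial characters give $m_\chi=6$. For nontrivial $\eta$, the fractions are $1$ for $C_2$ and $C_4$, and $1/3$ for the other two groups. Hence $\Q(\G)\simeq M_6(D_+)\oplus M_3(D_-)$ for two skew fields $D_\pm$.
\end{example}

\section{Lattices and finite subgroups}\label{sec:lattices}
From now on $N$ is the subgroup of $\G$ chosen in Section~\ref{sec:prelim}.

\subsection{Terminology}
For a profinite group $L$, an \emph{$L$-lattice} is a profinite $\Lambda(L)$-module without $\OO$-torsion. As an $\OO$-module it is a product of copies of $\OO$, hence projective among profinite modules. It is \emph{small} if its $\OO$-rank is finite.

Let $U$ be finite and $T$ a small $U$-lattice. We write $\add T$ for the direct summands of finite sums of copies of $T$, and $\Prod_U(T)$ for the direct summands of arbitrary products of copies of $T$. The functor $\Hom_U(T,-)$ identifies $\Prod_U(T)$ with the projective profinite right modules over $B=\End_U(T)$. For $P\in\Prod_U(T)$ and any $M$, it induces a bijection
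\[\Hom_U(P,M)\simeq\Hom_B\big(\Hom_U(T,P),\Hom_U(T,M)\big).\]
Indeed, for $P=T^I$ both sides consist of the $I$-indexed families in $\Hom_U(T,M)$ converging to zero. So objects of $\Prod_U(T)$ behave as projectives with respect to \emph{$T$-exact} complexes, by which we mean those made exact by $\Hom_U(T,-)$.

A lattice is \emph{tidy at $U$} if it lies in $\Prod_U(T)$ for some small $T$. A $U$-lattice is \emph{relatively projective} if it is a summand of a finite sum of lattices induced from proper subgroups. The sequences which split over all proper subgroups make $U$-lattices a Frobenius category with these projectives. Its stable category is triangulated \cite[Chapter~I]{Hap}. A map which becomes invertible there is a \emph{stable isomorphism at $U$}.

Finally, a $\G$-lattice is \emph{standard} if it is a finite sum of lattices $\Ind_U^\G X$, with $U$ a finite $p$-subgroup and $X$ small. We call $M'$ a \emph{syzygy} of $M$ if there is an exact sequence $0\to M'\to P_{n-1}\to\dots\to P_0\to M\to0$ with all $P_i$ standard.

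\subsection{Permutation modules}
\begin{lemma}\label{lem:perm}
Let $Z$ be a metrisable profinite $L$-space whose stabilisers are finite and lie in finitely many conjugacy classes. Let $Z'\subseteq Z$ be closed and $L$-stable. Then
\[\OO\llb Z\rrb=\OO\llb Z'\rrb\oplus\bigoplus_V\Ind_V^LE_V,\]
where $V$ runs through the stabilisers of points of $Z\setminus Z'$ up to conjugacy, and $V$ acts trivially on the lattice $E_V$.
\end{lemma}
\begin{proof}
Take such a $V$ of minimal order. Let $Z''$ be the union of $Z'$ and the sets $L\cdot Z^{V'}$ for the other groups $V'$ in the list. It is closed, and its complement consists of the points of $Z\setminus Z'$ with stabiliser conjugate to $V$. Write this complement as a disjoint union of compact open $L$-stable sets $Z_j$.

The group $N_L(V)/V$ acts freely on $Z_j^V$, so there is a closed transversal $S_j$ \cite[Lemma~5.6.5]{RZ}, and $Z_j\simeq L/V\times S_j$. Thus $\OO\llb Z\rrb/\OO\llb Z''\rrb=\Ind_V^LE_V$ with $E_V=\prod_j\OO\llb S_j\rrb$. The projective $\OO$-module $E_V$ lies in the image of $\OO\llb Z^V\rrb$. Lifting it splits the quotient map. Now repeat the argument with $Z''$.
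\end{proof}

\begin{corollary}\label{cor:mackey}
Let $U,V\le\G$ be finite, and let $X$ be a small $V$-lattice.
\begin{enumerate}
\item $\Ind_V^\G X$ is tidy at $U$. It is relatively projective over $U$ if no conjugate of $V$ contains $U$.
\item If $V=U$ and $L=N_\G(U)$, then the inclusion $\Ind_U^LX\to\Ind_U^\G X$ splits over $U$. Its cokernel is a summand of a finite sum of $U$-lattices induced from subgroups $U\cap gUg^{-1}<U$.
\end{enumerate}
\end{corollary}
\begin{proof}
As $X$ is a summand of the restriction of $\Ind_V^{\G/N}X$, we may assume that $X$ is a $\G$-lattice. Then $\Ind_V^\G X=X\otimes\OO\llb\G/V\rrb$. Apply Lemma~\ref{lem:perm} to the $U$-space $Z=\G/V$ and to $Z'=Z^U$.
\end{proof}

\subsection{Finite generation}
For a finite subgroup $U\le\G$, let $R_U=\Lambda(N)^U$ be the ring of invariants under conjugation. It acts on every $\G$-lattice by $U$-endomorphisms.

\begin{lemma}\label{lem:noeth}
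If $M$ is a finitely generated $\G$-lattice and $X$ is a small $U$-lattice, then $\Hom_U(X,M)$ is a noetherian $R_U$-module.
\end{lemma}
\begin{proof}
It suffices to show that $\Lambda(N)$ is a noetherian left $R_U$-module. Let $x_1,\dots,x_d$ be a minimal generating set of $N$, and let $\mathfrak m$ be the maximal ideal of $\Omega=\overline F\llb N\rrb$. Then $\gr_{\mathfrak m}\Omega=\overline F[X_1,\dots,X_d]$, where $X_i$ is the symbol of $x_i-1$ \cite[Theorem~7.24]{DDMS}.

For $1\le j\le\#U$, form the $j$th elementary symmetric function of the elements $ux_iu^{-1}-1$, $u\in U$, in the commutative group ring of $(N,+)$. Read as a linear combination of elements of $N$, it is an element $\sigma_{ij}\in R_U$. By \eqref{eq:deep}, the two multiplications agree modulo the ideal generated by $N^{p^a}-1$. In $\Omega$ this ideal lies in $\mathfrak m^{p^a}\subseteq\mathfrak m^{j+1}$. So $\sigma_{ij}$ maps into $\mathfrak m^j$, and its class in $\mathfrak m^j/\mathfrak m^{j+1}$ is the $j$th elementary symmetric function of the $U$-conjugates of $X_i$.

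Each $X_i$ is integral over the algebra generated by these classes. Hence $\gr\Omega$ is a noetherian module over the graded ring of the closed subring $R_U/\pi R_U\subseteq\Omega$, where $\pi$ is a uniformiser of $F$. By completeness, $\Omega$ is a noetherian $R_U/\pi R_U$-module. Hilbert's basis theorem and the $\pi$-adic filtration give the claim.
\end{proof}

\begin{corollary}\label{cor:cover}
If a finitely generated $\G$-lattice $M$ is tidy at $U$, then there are a small $U$-lattice $X$ and a surjection $\Ind_U^\G X\to M$ which splits over $U$, and hence over its conjugates.
\end{corollary}
\begin{proof}
Let $M\in\Prod_U(T)$. Finitely many $R_U$-generators of $\Hom_U(T,M)$ define a map $\Ind_U^\G T^n\to M$ which is surjective after applying $\Hom_U(T,-)$. So $\id_M$ lifts over $U$.
\end{proof}

\begin{proposition}\label{prop:tidy}
A finitely generated $\G$-lattice $M$ which is tidy at all finite $p$-subgroups has a syzygy which is a direct summand of a standard lattice.
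\end{proposition}
\begin{proof}
Put $M_0=M$. By Corollaries~\ref{cor:cover} and~\ref{cor:mackey}, we can successively choose sequences $0\to M_{i+1}\to P_i\to M_i\to0$ with $P_i$ standard which split over all finite $p$-subgroups. We must show that one of them splits. By averaging, it suffices to split it over a Sylow pro-$p$ subgroup $\G_p\supseteq N$.

Give $\G_p$-lattices the exact structure consisting of the sequences which split over all finite subgroups. Lattices induced from finite subgroups are projective for it, and so are the $P_i$. By Schanuel's lemma, it suffices to show that $M$ has finite projective dimension in this exact category.

We use a simplicial form of Serre's construction \cite{Ser2}. Take a resolution of $\OO$ by finitely generated free $\Lambda(N)$-modules, of finite length $d$. Let $E_\bullet$ be the corresponding simplicial module under the Dold--Kan correspondence. With $m=(\G_p:N)$, the group $\G_p$ acts on the levelwise tensor power $E_\bullet^{\hat\otimes m}$ through its embedding into $N\wr S_m$. Let $C$ be the normalised chain complex of this tensor power. It has the following three properties.

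First, $C$ vanishes in degrees $n>md$, because $m$ surjections $[n]\to[k_i]$ with $k_i\le d$ factor through a common degeneracy. Secondly, its terms are summands of modules $\OO\llb Z\rrb$, where $N$ acts freely on $Z$. By Lemma~\ref{lem:perm}, the terms of $C\hat\otimes M$ are projective in our sense.

Thirdly, $C\to\OO$ is a homotopy equivalence over each finite subgroup $U$. To see this, choose a $U$-stable set of coset representatives for $N$, so that $U$ simply permutes the tensor factors. The map $E_\bullet\to\OO$ is a simplicial homotopy equivalence over $\OO$, and any functor applied levelwise preserves simplicial homotopies.

Thus $C\hat\otimes M$ is the required resolution.
\end{proof}

\subsection{Endomorphism rings of finite global dimension}
The next lemma is proved by Iyama's method \cite{Iya1,Iya2}. We include the argument, since we need a choice which is invariant under automorphisms of the group.

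\begin{lemma}\label{lem:iyama}
Let $V$ be a finite group and $r\ge\#V$. Let $A$ be the sum of the indecomposable $V$-lattices of rank at most $r$, one from each of the finitely many isomorphism classes. Then $\End_V(A)$ has finite global dimension.
\end{lemma}
\begin{proof}
Fix a maximal order $\mathfrak M\supseteq\OO[V]$. For small $X$, let $X^\circ$ be the largest $\mathfrak M$-sublattice of $X$; it has finite index. Starting from $A_0=A$, we remove one indecomposable summand $X_i$ from $A_i$ to obtain $A_{i+1}$, until only $\mathfrak M$-lattices remain.

For an indecomposable summand $X$ of $A_i$, let $X'$ be the sum of the images of all non-isomorphisms from such summands to $X$. If $A_i\ne A_i^\circ$, then Nakayama's lemma for the $\End_V(A_i)$-module $A_i/A_i^\circ$ yields a summand $X_i$ with $X_i'+X_i^\circ\ne X_i$. It is not an $\mathfrak M$-lattice, so $X_i^\circ\subseteq X_i'\subsetneq X_i$. In particular, $X_i$ is not a quotient of an object of $\add A_{i+1}$.

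We claim that $X_i'\in\add A_{i+1}$. Its rank is at most $r$. It is a quotient of an object of $\add A_i$, so it has no summand $X_j$ with $j<i$. It has no summand $X_i$, because $X_i'/(X_i')^\circ$ is smaller than $X_i/X_i^\circ$. This proves the claim.

Put $B_i=\End_V(A_i)$, and write $B_{i+1}=eB_ie$. The radical of $\Hom_V(A_i,X_i)$ is $\Hom_V(A_i,X_i')$. By the claim, $B_i/B_ieB_i$ is a simple module of projective dimension at most one. Now let $Y$ be a finitely generated right $B_i$-module, and suppose that $Ye$ has a finite projective resolution $P$. The homology of the cone of $P\otimes_{B_{i+1}}eB_i\to Y$ is killed by $e$, so $Y$ has finite projective dimension. Hence $B_i$ has finite global dimension if $B_{i+1}$ does. The last ring in the chain is Morita equivalent to $\mathfrak M$, and so is hereditary.
\end{proof}

\section{Resolutions by induced lattices}\label{sec:res}
We now show that passing to syzygies makes a lattice tidy at one finite subgroup $U$ after another. Lemma~\ref{lem:iyama} provides finite resolutions over $U$. They need not split over the proper subgroups of $U$, and so may destroy the tidiness already achieved there. We first correct this.

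\subsection{A functorial correction}
In this subsection $L$ is a profinite group with a finite normal subgroup $U\ne1$ and an open normal subgroup $N_0$ such that $N_0\cap U=1$. For $V\le U$ put $L_V=N_L(V)$. Complexes are indexed cohomologically here, and an \emph{equivalence over $S$} is a homotopy equivalence of complexes of $S$-lattices.

A \emph{$V$-operation} is a functor $\Phi=\Hom_V(\mathcal B,-)$ on $V$-lattices, where $\mathcal B$ is a small lattice for $V\rtimes(L_V/N_0)$. Morphisms of operations are those induced by equivariant maps of the lattices $\mathcal B$. If $V\le L'\le L_V$ and $M$ is an $L'$-lattice, then so is $\Phi(M)$, by the rule $(g\phi)(b)=g\phi(g^{-1}b)$. Here $g$ acts on $\mathcal B$ through the second factor. In particular, $\Phi$ takes $V$-lattices to $V$-lattices. It preserves smallness, products and inverse limits.

The identity is an operation, with $\mathcal B=\OO[V]$. So is $A\otimes\Hom_V(A,-)$ for a small $L_V/N_0$-lattice $A$, with $\mathcal B=\End_\OO(A)$. Operations are closed under finite sums and under tensoring with small $L_V/N_0$-lattices. They are also closed under kernels and composition: take cokernels and tensor products over $\OO[V]$ of the representing lattices, modulo torsion. Finally, for $V'\le V$, the sum of the transports of a $V'$-operation to all $L_V$-conjugates of $V'$ is a $V$-operation.

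Call a small $L_V/N_0$-lattice $A$ \emph{ample} if its restriction to $V$ has the same indecomposable summands as one of the lattices in Lemma~\ref{lem:iyama}. Inducing those lattices to $L_V/N_0$ shows that any small $V$-lattice lies in $\add A$ for some ample $A$. For such an $A$, put
\[\Omega M=\ker\big(A\otimes\Hom_V(A,M)\to M\big),\]
and let $n$ be the global dimension of $\End_V(A)$. Then
\[\bA(M)=\big[\Omega^nM\to A\otimes\Hom_V(A,\Omega^{n-1}M)\to\dots\to A\otimes\Hom_V(A,M)\big]\]
defines a complex of operations in degrees $-n,\dots,0$. It is an $A$-exact resolution of $M$. All its terms lie in $\Prod_V(A)$, because $\Hom_V(A,\Omega^nM)$ is projective and $\OO[V]\in\add A$. When a complex of operations is applied to a complex, we take the total complex.

\begin{proposition}\label{prop:theta}
Let $T$ be a small $L/N_0$-lattice. For every $1\ne V\le U$ there are an ample $A$ with $T\in\add A$ over $V$, a bounded complex $\Theta$ of $V$-operations in degrees $\le0$, and a morphism $\Theta\to\id$, such that for all $V$-lattices $M$:
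\begin{enumerate}
\item $\Theta\bA(M)\to\Theta(M)$ is an equivalence over every $S<V$;
\item if $M\in\Prod_S(T)$ for all $S<V$, then $\Theta(M)\to M$ is an equivalence over $V$.
\end{enumerate}
\end{proposition}
\begin{proof}
By induction on $\#V$, we construct in addition bounded below complexes of $V$-operations $C_V$ and $J_V$, compatibly with conjugation by $L$. As a graded object, $J_V=\bigoplus_{V'\le V}C_{V'}$. Its differential consists of the differentials of the $C_{V'}$ and of components $C_{V'}\to C_{V''}$ for $V'<V''$, which are defined on $V''$-lattices and do not depend on $V$. We require the following.
\begin{enumerate}[label=(\alph*)]
\item Let $V\ne1$ and $S\le N_U(V)$, and let $M$ be an $SV$-lattice. If $V\not\le S$ or $M\in\Prod_V(T)$, then $C_V(M)$ is contractible over $S$.
\item There is a small $V$-lattice $T_V$ such that each $J_V(M)$ is equivalent over $V$ to a bounded complex in $\Prod_V(T_V)$ concentrated in degrees $\le0$.
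\end{enumerate}
Start with $C_1=J_1=\id$ and $T_1=\OO$. For $V\ne1$, we carry out the construction for one group in each $L$-conjugacy class and transport it to the others.

\emph{Construction of $\Theta$.} The data for the proper subgroups of $V$ assemble to a complex of $V$-operations $J=\bigoplus_{V'<V}C_{V'}$. For $S<V$, the projection $J(M)\to J_S(M)$ is a chain map which splits over $S$ in each degree. Filter its kernel by the order of $V'$. This filtration also splits in each degree, and its graded pieces are sums of complexes $\Ind_{N_S(V')}^SC_{V'}(M)$ with $V'\not\le S$. These are contractible by (a). So the projection is an equivalence over $S$. In the same way, the projection $J(M)\to C_1(M)=M$ is an equivalence over $V$ under the hypothesis of (ii).

Let $\Theta\subseteq J$ be the truncation $[\dots\to J^{-1}\to\ker(J^0\to J^1)]$. Such truncation preserves homotopy equivalences. By (b), the inclusion $\Theta(M)\to J(M)$ is therefore an equivalence over every $S<V$. Under the hypothesis of (ii), it is one over $V$ as well. This proves (ii).

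\emph{Choice of $A$.} The finitely many functors $\Hom_S(T_S,\Theta^j(-))$ with $S<V$ are represented by small $V$-lattices. Choose an ample $A$ such that $\add A$ contains these lattices and $T$. The cone of the map in (i) is obtained by applying $\Theta$ to the augmented complex $\bA(M)\to M$. By the choice of $A$, it is $T_S$-exact. It is also a finite iterated cone of shifts of complexes $\Theta(M')$, so it is equivalent over $S$ to a bounded complex in $\Prod_S(T_S)$. Hence it is contractible over $S$, which proves (i).

\emph{Construction of $C_V$ and $J_V$.} Put $c=\Cone(\Theta\bA\to J)$. We have shown that $c(M)$ is contractible over every proper subgroup of $V$. If $M\in\Prod_V(T)$, it is contractible over $V$, because then $\bA(M)\to M$ and $\Theta(M)\to J(M)$ are equivalences over $V$.

Let $\OO\to I$ be the $\OO$-dual of a resolution of $\OO$ by finitely generated free $\OO[L_V/VN_0]$-modules. Define
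\[C_V=(c\otimes I)[-1],\qquad J_V=\Cone(J\to c\otimes I)[-1],\]
using the composite $J\to c\to c\otimes I$. Since $V$ acts trivially on $I$, the map $\OO\to I$ is an equivalence over $V$. So $J_V(M)$ is equivalent over $V$ to $\Theta\bA(M)$, and (b) holds with $T_V=\bigoplus_j\Theta^j(A)$.

In both cases of (a), $c(M)$ is contractible over $S\cap V$. Each $I^j$ is free over $\OO[S/(S\cap V)]$. So $c(M)\otimes I^j$ is a sum of copies of $\Ind_{S\cap V}^Sc(M)$, and is contractible over $S$. A double complex which is bounded below in both directions and has contractible columns has a contractible total complex. This proves (a).
\end{proof}

We also record that for a $U$-operation $\Phi$ and a $U$-lattice $X$, the natural map
\begin{equation}\label{eq:commute}
\Ind_U^L\Phi(X)\to\Phi(\Ind_U^LX)
\end{equation}
is an isomorphism of $L$-lattices. For finite $L$ this follows from additivity, as $\Ind_U^LX$ is the direct sum of the $U$-sublattices $gX$. The general case follows by taking inverse limits.

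\subsection{The inductive step}
We return to $\G$ and to homological indexing.

\begin{proposition}\label{prop:step}
Let $\mathcal F$ be a nonempty set of finite $p$-subgroups of $\G$, closed under conjugation and subgroups. Let $U\notin\mathcal F$ be a finite $p$-subgroup whose proper subgroups lie in $\mathcal F$. If a finitely generated $\G$-lattice $M$ is tidy at all members of $\mathcal F$, then it has a syzygy which is tidy at these and at $U$.
\end{proposition}
\begin{proof}
Put $L=N_\G(U)$ and $N_0=N\cap L$; this is the centraliser of $U$ in $N$. Choose a small $L/N_0$-lattice $T'$ with $M\in\Prod_V(T')$ for all $V<U$, and put
\[T=\bigoplus_{V<U}\OO[L/VN_0]\otimes T'.\]
Every object of $\Prod_U(T)$ is relatively projective. For $V<U$ we have $M\in\Prod_V(T)$ and $\Ind_V^UM\in\Prod_U(T)$. Let $A$ and $\Theta$ be given by Proposition~\ref{prop:theta} for the group $U$. Since $A$ and $T$ are $L$-lattices and $U\times N_0$ is open in $L$, the classes $\Prod_U(A)$ and $\Prod_U(T)$ are stable under $\res^L_U\Ind_U^L$.

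\emph{Step 1: a resolution over $L$.} We construct a resolution $P_\bullet\to M$ by $L$-lattices, $A$-exact over $U$, whose terms have the form
\begin{equation}\label{eq:shape}
\Ind_U^L(X_i\oplus X_i')\qquad\text{with $X_i$ small and }X_i'\in\Prod_U(T),
\end{equation}
and where moreover $X_i\in\add A$. Let $B=\End_U(A)$, and let $\mathfrak t\subseteq B$ be the ideal of maps factoring through $\add T$. For a $U$-lattice $Y$ put
\[\Psi_j(Y)=\Tor_j^B\big(\Hom_U(A,Y),B/\mathfrak t\big).\]
These additive functors vanish on $\Prod_U(T)$, and for $j>0$ they vanish on $\Prod_U(A)$. Resolving $B/\mathfrak t$ by finitely generated free modules, we see from Lemma~\ref{lem:noeth} that each $\Psi_j(M)$ is finitely generated over $R_U$.

By Lemma~\ref{lem:perm} for the $U$-space $N$, the ring $R_U$ is the sum of $\Lambda(N_0)$ and of the relative traces of the rings $R_V$ with $V<U$. Such a trace acts on $M$ by a map which factors through $\Ind_V^UM\in\Prod_U(T)$. It therefore kills $\Psi_j(M)$. We conclude that all $\Psi_j(M)$ are finitely generated over the noetherian ring $\Lambda(N_0)$.

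Put $Y_0=M$, and suppose that $Y_i$ is an $L$-lattice with this finiteness property. Generators of $\Psi_0(Y_i)$ lift to a $U$-map from some $X_i=A^n$ to $Y_i$. Put $X_i'=T\otimes\Hom_U(T,Y_i)$, with its evaluation map to $Y_i$. The resulting map $P_i\to Y_i$ is surjective after applying $\Hom_U(A,-)$. Its kernel $Y_{i+1}$ inherits the finiteness property, by the long exact sequence for the $\Psi_j$. This completes the construction.

\emph{Step 2: correction.} Over $U$, both $P_\bullet$ and $\bA(M)$ are $A$-exact resolutions of $M$ in $\Prod_U(A)$, so they are equivalent. Hence $\Theta(P_\bullet)$ is equivalent over $U$ to the bounded complex $\Theta\bA(M)$. By Proposition~\ref{prop:theta}, the $L$-map $\Theta(P_\bullet)\to\Theta(M)\to M$ is an equivalence over every $V<U$.

By \eqref{eq:commute}, the $i$th column of the double complex is $\Ind_U^L\Theta(X_i)\oplus\Ind_U^L\Theta(X_i')$. By Proposition~\ref{prop:theta}(ii), $\Theta(X_i')$ is the sum of $X_i'$ and a contractible complex of $U$-lattices. Contractible summands of the columns of a first quadrant double complex can be cancelled from the total complex, by the homological perturbation lemma. So $\Theta(P_\bullet)$ is equivalent over $L$ to a complex $E_\bullet$ in degrees $\ge0$ whose terms again have the form \eqref{eq:shape}. From now on $X_i$ and $X_i'$ refer to $E_i$.

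The resolution $E_\bullet\to M$ breaks up into sequences of $L$-lattices
\[0\to Z_{i+1}\to E_i\to Z_i\to0,\qquad Z_0=M,\]
which split over all $V<U$. For large $i$ they split over $U$, because $E_\bullet$ is equivalent over $U$ to a bounded complex. So $Z_i$ is tidy at $U$ for large $i$.

\emph{Step 3: passage to $\G$.} We construct syzygies $M_i$ of $M$ which are tidy at all members of $\mathcal F$, together with $L$-maps $Z_i\to M_i$ which are stable isomorphisms at $U$. Start with $M_0=M$.

Given $M_i$, Corollary~\ref{cor:cover} provides a map $Q_i\to M_i$ which splits over all members of $\mathcal F$, where $Q_i$ is a standard lattice induced from members of $\mathcal F$. The composite $X_i\to Z_i\to M_i$ extends to $\Ind_U^\G X_i$. The composite $X_i'\to Z_i\to M_i$ lifts to $Q_i$ over $U$, as $X_i'$ is relatively projective. We obtain a commutative diagram of $L$-lattices with exact rows, which defines $M_{i+1}$:
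\[\begin{array}{ccccccccc}
0&\to&Z_{i+1}&\to&\Ind_U^LX_i\oplus\Ind_U^LX_i'&\to&Z_i&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&M_{i+1}&\to&\Ind_U^\G X_i\oplus Q_i&\to&M_i&\to&0.
\end{array}\]
The lower row consists of $\G$-maps and splits over the members of $\mathcal F$, so $M_{i+1}$ is tidy at them. The middle vertical map is a stable isomorphism at $U$, by Corollary~\ref{cor:mackey}. Both rows give triangles in the stable category, so the left vertical map is a stable isomorphism too.

It follows that $M_i$ is a $U$-summand of $Z_i\oplus\bigoplus_{V<U}\Ind_V^UM_i$. For large $i$, this lattice is tidy at $U$.
\end{proof}

\begin{theorem}\label{thm:res}
Every finitely generated $\Lambda(\G)$-module has a finite resolution by direct summands of standard lattices.
\end{theorem}
\begin{proof}
The kernel of a surjection from a finitely generated free module is a lattice, and so is tidy at the trivial group. Apply Proposition~\ref{prop:step} to the finitely many conjugacy classes of nontrivial finite $p$-subgroups, in order of increasing size. Then apply Proposition~\ref{prop:tidy}.
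\end{proof}

\section{The general case}\label{sec:general}
\subsection{The induction theorem}
Let $\mathcal V$ be the set of subgroups of $\G$ which contain $H$ and are either finite or of the form $U\rtimes\ZZ_p$ with $U$ finite.

\begin{proposition}\label{prop:green}
If $\G/H$ is a pro-$p$ group, then the Grothendieck group of finitely generated $\Lambda(\G)$-modules is generated by modules induced from members of $\mathcal V$.
\end{proposition}
\begin{proof}
Let $\mathcal I$ be the subgroup generated by these modules. By Theorem~\ref{thm:res} and Krull--Schmidt, it suffices to show that $\mathcal I$ contains the summands of $\Ind_U^\G X$, for $U\supseteq H$ finite and $X$ small and indecomposable. We use induction on $\#U$.

Put $L=N_\G(U)$, and let $L_X\le L$ be the stabiliser of the isomorphism class of $X$. It acts on the residue field $k$ of the local ring $\End_U(X)$ through a cyclic $p$-group, of order $f$ say. Choose $g\in L_X$ mapping to a generator, and put $L'=U\overline{\langle g\rangle}\in\mathcal V$.

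With $N_0=N\cap L$, we have
\[\End_L(\Ind_U^LX)=\bigoplus_{x\in L/UN_0}\Lambda(N_0)\otimes\Hom_U(X,xX).\]
The augmentation ideal of $\Lambda(N_0)$ and the non-isomorphisms $X\to xX$ generate an ideal inside the radical. The quotient is a crossed product of $k$ with the $p$-group $L_X/UN_0$. By Lemma~\ref{lem:crossed}, $\Ind_U^LX\simeq P^f$ with $P$ indecomposable. The same argument gives $\Ind_U^{L'}X\simeq(P')^f$, with the same $f$. By Krull--Schmidt, $P\simeq\Ind_{L'}^LP'$, and so $[\Ind_L^\G P]\in\mathcal I$.

Let $\mathfrak a$ be the ideal of maps which factor through finite sums of the modules $\Ind_V^\G X$ with $H\le V<U$. A $U$-map from $X$ to a lattice induced from $V$ factors through $\Ind_V^UX$. So Corollary~\ref{cor:mackey}(ii) shows that
\[\End_L(\Ind_U^LX)\to\End_\G(\Ind_U^\G X)/\mathfrak a\]
is surjective. Hence $\End_\G(\Ind_L^\G P)/\mathfrak a$ is a quotient of the local ring $\End_L(P)$. In a decomposition of $\Ind_L^\G P$ into indecomposables, all summands but at most one therefore have their identity map in $\mathfrak a$. These lie in $\mathcal I$ by induction, and then so does the remaining one. As $\Ind_U^\G X\simeq(\Ind_L^\G P)^f$, this finishes the proof.
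\end{proof}

\begin{theorem}\label{thm:ind}
For every compact $p$-adic Lie group $\G$, the induction map
\[\bigoplus_{\G'\in\mathcal V}K_0(\Q(\G'))\to K_0(\Q(\G))\]
is surjective.
\end{theorem}
\begin{proof}
For a finitely generated $\Lambda(\G)$-module $M$, let $[M]$ be the class of $\Q(\G)\otimes_{\Lambda(\G)}M$. By Proposition~\ref{prop:components}, it is determined by the $\Q(N)$-dimensions $\rho_\chi(M)$ of its $\epsilon_\chi$-parts. Since $\Lambda(N)$ is local of finite global dimension, $K_0(\Q(\G))$ is generated by the classes of those $M$ which are free over $\Lambda(N)$. Fix such an $M$.

For a prime $\ell$, let $\G_\ell/HN$ be a Sylow $\ell$-subgroup of $\G/HN$. The indices $(\G:\G_\ell)$ have no common factor. So it suffices to show that each $(\G:\G_\ell)[M]$ lies in the image.

For $\ell=p$, comparing the numbers $\rho_\chi$ gives $(\G:\G_p)[M]=[\Ind_{\G_p}^\G M]$. Now apply Proposition~\ref{prop:green} to $\G_p$.

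For $\ell\ne p$, let $U/H$ be a Sylow $\ell$-subgroup of $\G_\ell/H$. Then $U$ is finite and $\G_\ell=N\rtimes U$. The module $\epsilon_\chi M[1/p]$ is projective over $\Lambda(N)[1/p]$ and has a finite free resolution, so it is stably free. Its rank can thus be read off from the coinvariants: $\rho_\chi(M)=\dim_F\epsilon_\chi(F\otimes M_N)$. It follows that $(\G:\G_\ell)[M]=[\Ind_U^\G M_N]$.
\end{proof}

By Example~\ref{ex:unram}, the infinite members of $\mathcal V$ cannot be omitted.

\subsection{Proof of Theorem~\ref{thm:size}}
For $U\supseteq H$ finite and $\psi\in\Irr(U)$, let $w_\psi\in K_0(\Q(\G))$ be the class of $\Q(\G)\otimes_{F[U]}W_\psi=\Q(\G)\ee$. Apply Proposition~\ref{prop:prop} to the group $L$ of Definition~\ref{def:f}. It shows that $\ee$ is a sum of $f_\psi$ equivalent orthogonal idempotents. So $w_\psi/f_\psi$ lies in $K_0(\Q(\G))$.

These elements generate $K_0(\Q(\G))$. Indeed, let $\G'\in\mathcal V$ have largest finite normal subgroup $U$. Then $\G'/U$ is torsion-free. By the case already proved, the simple $\Q(\G')$-modules have classes
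\[\big[\Q(\G')\otimes_{F[U]}W_\psi\big]\big/f(\G'_{[\psi]},\psi),\qquad\psi\in\Irr(U).\]
As $f(\G'_{[\psi]},\psi)\mid f_\psi$, they induce to multiples of $w_\psi/f_\psi$. The claim follows from Theorem~\ref{thm:ind}.

Each $w_\psi$ is supported on a single component of $\Q(\G)$. If this is the $\chi$-component, then after conjugating by $\G$ and by a Galois automorphism we may assume that $\eta\mid\res^U_H\psi$. The $\Q(N)$-dimension of $w_\psi$ is $(\G:NU)\dim_FW_\psi$, and $w_\eta$ has length $t_\chi$. Hence $w_\psi/f_\psi$ has length
\[t_\chi\cdot\frac{r_\psi}{f_\psi\cdot(U:H)}.\]
These lengths generate $\ZZ$. So the fractions generate $t_\chi^{-1}\ZZ$, and their least common denominator is $t_\chi$. This proves Theorem~\ref{thm:size}, and with it the main theorem.\qed

\end{document}
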